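\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{rem}{Remarks}

\begin{document}
\title{A short proof that the Thue number is $\Sigma_2^p$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An edge coloring of a graph is nonrepetitive if no path carries the same
sequence of colors on its first and second halves. The fewest colors in such a
coloring of $G$ is the Thue number $\pi(G)$. Manin proved in 2007 that it is
$\Sigma_2^p$-complete to decide, given $G$ and $k$, whether $\pi(G)\le k$. We
give a short, self-contained proof. Its main step enforces arbitrary lists of
colors on a bipartite graph by means of a single tree of height two and a
pigeonhole argument. The proof also shows that the problem stays complete when
$G$ has radius two and $k$ is its maximum degree.
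\end{abstract}

\section{Introduction}

A \emph{square} is a nonempty word of the form $ww$. Thue \cite{thue} discovered
that three letters suffice to write an infinite word in which no block of
consecutive letters is a square. Alon, Grytczuk, Ha\l uszczak, and Riordan
\cite{alon} carried the question over to graphs. Call a path in an edge-colored
graph \emph{square} if its colors spell a square, and call the coloring
\emph{nonrepetitive} if there is no square path. Here graphs are finite and
simple, and paths do not repeat vertices. The \emph{Thue number} $\pi(G)$ is the
least number of colors in a nonrepetitive edge coloring of $G$. Wood's survey
\cite{wood} describes the large literature on this parameter and its vertex
analogue.

The problem \textsc{Thue number} asks, for a graph $G$ and an integer $k$,
whether $\pi(G)\le k$. Even verifying a proposed coloring is
\textbf{coNP}-complete, as Marx and Schaefer \cite{ms} showed for vertex
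colorings and Manin \cite{manin} for edge colorings. The main theorem of
\cite{manin} is that \textsc{Thue number} is $\Sigma_2^p$-complete; see also
entry GT22 of the compendium \cite{su}.

Manin's proof, the only one we know of, first treats a version in which each
edge has a list of permitted colors. It then simulates the lists in a particular
graph, using seven-dimensional hypercubes, three further kinds of edge gadget,
and large cliques colored by the group $Z_2^m$. Most of the work goes into
determining the colorings of these gadgets and following paths through them.

We keep the two-step plan but replace the simulation by an elementary
construction that works for every bipartite graph. It needs no hypercubes,
cliques, or groups, and the only colorings we have to exclude are excluded by
square paths of length four or six. The one result we quote is the standard
complete problem of Stockmeyer and Wrathall.

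Several ingredients have earlier sources. From \cite{manin} we take the use of
lists as an intermediate step, the idea of letting one half of a square path
choose an assignment while the other half checks it, and the use of pendant
edges to force colors to appear at a vertex. Our encoding of a formula is in the
style of the reduction to paths avoiding forbidden pairs, due to Gabow,
Maheshwari, and Osterweil \cite{gmo}. Omoomi, Roshanbin, and Vahid Dastjerdi
\cite{orv} relate star edge colorings of trees of height two to oriented graphs
with prescribed outdegrees, and Lemma~\ref{tree} corresponds to the case of a
transitive tournament.

\section{Methods}

Say that a vertex \emph{sees} a color if some edge at that vertex has it. If a
vertex $h$ has degree $k$, then in a nonrepetitive $k$-coloring its neighbors
can be used as names for the colors. To keep a color away from an edge, we run a
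new edge from one of its ends to a vertex at or near the name of that color. If
every new edge has its own color, the unwanted paths are easy to analyze. But
the new colors must also be kept away from the original edges, which seems to
call for more new edges, and so on without end.

Two observations break this circle. First, a tree attached at $h$ can confine
all the other neighbors of $h$ to a set $R$ of colors, however many colors lie
outside $R$. These outside colors are therefore available to us at no cost.
Second, we do not have to force any particular new edge to take an outside
color. We impose each prohibition many times over, and by the pigeonhole
principle one of the copies takes effect.

Section~\ref{prelim} describes the tree, Section~\ref{lists} proves hardness
with lists, and Section~\ref{main} removes the lists.

\section{Preliminaries}\label{prelim}

All colorings below are edge colorings. A nonrepetitive coloring is proper,
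since two adjacent edges of one color form a square path.

We start from the following theorem \cite{stock,wrath}: given a 3-CNF formula
$\varphi$ and a subset $U$ of its variables, it is $\Sigma_2^p$-complete to
decide whether some assignment to $U$ has no extension satisfying $\varphi$.

\begin{lm}[Tree lemma]\label{tree}
Let $h$ be a vertex of degree $k$ in a graph, and let $g_1,\dots,g_m$ be some of
its neighbors. Suppose that $g_i$ has degree $k-i+1$ and that its neighbors
other than $h$ are leaves. In a nonrepetitive $k$-coloring, let $i$ denote the
color of $hg_i$, and let $R$ be the set of the remaining $k-m$ colors. Then each
$g_i$ has a pendant edge of every color in $R$, and the other neighbors of $h$
see only colors in $R$.
\end{lm}
\begin{proof}
We prove by induction on $i$ that $g_i$ sees every color except $1,\dots,i-1$,
and that no neighbor of $h$ other than $g_1,\dots,g_i$ sees $i$. The earlier
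steps show that $g_i$ sees none of $1,\dots,i-1$. In view of its degree, it sees
all other colors. Now let $v$ be a neighbor of $h$ other than $g_1,\dots,g_i$,
and let $q$ be the color of $hv$. Since $q\notin\{1,\dots,i\}$, an edge of color
$q$ joins $g_i$ to a leaf $\ell$. If an edge $vw$ had color $i$, then
$\ell,g_i,h,v,w$ would be a path colored $q,i,q,i$.
\end{proof}

\section{Coloring with lists}\label{lists}

Suppose each vertex $v$ of a graph has a finite list $L(v)$ of colors. A
coloring \emph{respects} $L$ if the color of every edge $xy$ lies in
$L(x)\cap L(y)$.

\begin{thm}\label{listthm}
Given a bipartite graph $B$ with lists $L$, it is $\Sigma_2^p$-hard to decide
whether $B$ has a nonrepetitive coloring that respects $L$.
\end{thm}
\begin{proof}
Let $(\varphi,U)$ be as above, and regard the clauses $C_1,\dots,C_r$ of
$\varphi$ as nonempty sets of literals, with $r\ge1$.

A \emph{bead} is a union of paths of length $2r+2$, called \emph{routes}, which
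share their left and right ends and are otherwise disjoint. For $1\le j\le r$,
the $j$th \emph{site} of a route is its vertex at distance $2j$ from the left
end. Each variable gets a bead with two routes, labeled by its two literals.
Each clause gets a bead with one route for each of its literals. String all the
beads together in a row, identifying the right end of each with the left end of
the next. Then add a pendant \emph{first edge} on the far left and a pendant
\emph{last edge} on the far right. Call the resulting graph $D$.

For each $j$ and each literal $\lambda\in C_j$, we declare a \emph{conflict}
between the $j$th site of route $\lambda$ in the bead of $C_j$ and the $j$th
site of route $\neg\lambda$ in the bead of its variable. No site is in two
conflicts. A \emph{traversal} is a path in $D$ containing the first and last
edges, so it amounts to a choice of one route in every bead. Its routes in the
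variable beads define an assignment, under which their labels are true. The
traversal is \emph{good} if it does not contain both sites of any conflict. This
says exactly that its route in every clause bead is labeled by a true literal.
Hence the assignments defined by good traversals are precisely those that
satisfy $\varphi$.

Take two copies $D'$ and $D''$ of $D$, and write $e'$ and $e''$ for the copies
of an edge $e$. In $D''$ only, identify the two sites of each conflict. All
sites lie on one side of the bipartition of $D$, and conflicting sites have no
common neighbor, so $D''$ remains simple and bipartite. Form $B$ by merging the
leaf of the last edge of $D'$ and the leaf of the first edge of $D''$ into one
vertex $z$.

For each edge $e$ of $D$, put a color called $e$ in the lists of the ends of
$e'$ and $e''$. These ends span no further edge: such an edge would contain $z$,
and would force the first and last edges of $D$ to meet. For each $u\in U$, call
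the initial edges of the two routes of its bead in $D'$ the \emph{switches} of
$u$, and put a color $*_u$ in the lists of their three ends. These ends also
span no further edge. Thus the colorings that respect $L$ are those obtained by
giving $e'$ and $e''$ the color $e$ for every $e$, and then \emph{starring} some
switches, that is, recoloring a switch of $u$ with $*_u$.

Suppose at most one switch of each $u$ is starred. We show that
\begin{quote}
$(*)$ there is a square path if and only if some good traversal uses no starred
edge in $D'$.
\end{quote}
Given such a traversal, its copy in $D'$ followed by its copy in $D''$ is a
square path. Conversely, each color occurs at most once in $D'$ and at most once
in $D''$. A square path therefore crosses the cut vertex $z$ and uses each of
its colors once on either side. So, suitably oriented, it has the form
$e_1'\dots e_n'\,e_1''\dots e_n''$, with midpoint $z$ and no starred edge. As
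$e_1''$ and $e_n'$ meet $z$, the edges $e_1$ and $e_n$ are the first and last
edges of $D$, and $e_1\dots e_n$ is a traversal. It is good because its copy in
$D''$ is a path. This proves $(*)$.

If an assignment to $U$ has no satisfying extension, star the switches on the
routes of the literals it makes false. By $(*)$, the coloring is nonrepetitive.
Conversely, a nonrepetitive coloring that respects $L$ is proper, so it stars at
most one switch of each $u\in U$. Assign $u$ so as to make true a literal whose
switch is not starred. By $(*)$, this assignment to $U$ has no satisfying
extension. Finally, $B$ and $L$ can be built in polynomial time.
\end{proof}

\section{THUE NUMBER}\label{main}

\begin{thm}
\textsc{Thue number} is $\Sigma_2^p$-complete.
\end{thm}
\begin{proof}
The problem is in $\Sigma_2^p$: it asks for a coloring such that all paths pass
a polynomial-time test, and we never need more colors than there are edges.

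For hardness we use Theorem~\ref{listthm}. Let $B$ be a bipartite graph with
sides $X$ and $Y$ and lists $L$, and let $\Gamma$ be the union of the lists. Put
\[
F=\{(y,\gamma): y\in Y,\ \gamma\in\Gamma\setminus L(y)\},\qquad p=|\Gamma|+2,
\]
and take three new sets $S_0,S_1,S_2$ of size $p$, with subscripts read modulo
3. We may assume that $X,Y,\Gamma,F,S_0,S_1,S_2$ are pairwise disjoint and
contain no integers. Let
\[
R_0=Y\cup S_0,\qquad R_1=\Gamma\cup S_1,\qquad R_2=F\cup S_2,\qquad
R=R_0\cup R_1\cup R_2.
\]
\emph{Each element of $R$ will serve both as a vertex and as a color.} To build
a graph $H$, start with $B$, add the vertices of $R\setminus Y$ and a vertex
$h$, and then add the following. With each new edge we specify a
\emph{standard color}.
\begin{enumerate}
\item \emph{Spokes.} Join $h$ to each $a\in R$, with standard color $a$.
\item \emph{Ties.} For each $(y,\gamma)\in F$, join $y$ to $\gamma$, with
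  standard color $(y,\gamma)$.
\item \emph{Stems.} Join each $a\in R_j$ to $p$ new vertices, the \emph{tips} of
  $a$. The standard colors of these edges are the $p$ elements of $S_{j+1}$.
\item \emph{Links.} For each $x\in X$ and each $a\in R\setminus L(x)$, join $x$
  to every tip of $a$. Number all the links $1,\dots,m$. Link $i$ has standard
  color $i$.
\item \emph{The tree.} For $1\le i\le m$, join $h$ to a new vertex $g_i$, with
  standard color $i$. Give $g_i$ one pendant edge for each standard color in
  $R\cup\{i+1,\dots,m\}$. Let $T$ be the tree formed by $h$, the $g_i$, and
  their leaves.
\end{enumerate}
Set $k=|R|+m$, so that $h$ has degree $k$ and $g_i$ has degree $k-i+1$. The
construction takes polynomial time. We show that $\pi(H)\le k$ if and only if
$B$ has a nonrepetitive coloring that respects $L$.

\begin{claim}\label{forced}
After renaming colors, any nonrepetitive $k$-coloring of $H$ restricts to a
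coloring of $B$ that respects $L$.
\end{claim}
\begin{proof}
Rename the colors so that the $k$ edges at $h$ have their standard colors. By
Lemma~\ref{tree}, each $g_i$ has pendant edges of all colors in $R$, and the
vertices of $R$ see only colors in $R$. In particular the ties, the stems, and
the edges of $B$ have colors in $R$.

Suppose that $x\in X$ has an edge $xv$ of color $a\in R\setminus L(x)$. We show
that the $p$ links from $x$ to the tips of $a$ all have colors in $R$. If not,
some such link $xt$ has a color $i\in\{1,\dots,m\}$. Let $q\in R$ be the color
of the stem $at$, and let $\ell$ be the leaf joined to $g_i$ in color $q$. Then
\[
\ell,\ g_i,\ h,\ a,\ t,\ x,\ v\qquad\text{is colored}\qquad q,i,a,q,i,a.
\]
These seven vertices are distinct. Indeed, $v$ lies outside $T$; it is not $t$,
since $xt$ has color $i$; and it is not $a$, since the edge of color $a$ at the
vertex $a$ is the spoke. So we have a square path, a contradiction.

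Now let $d$ be the number of colors in $R\setminus L(x)$ that $x$ sees. We have
just found $pd$ links at $x$ with colors in $R$, and these colors are distinct.
But $x$ sees at most $|\Gamma|+d$ colors in $R$. Thus
$(|\Gamma|+2)d\le|\Gamma|+d$, which gives $d=0$.

Consequently each edge $xy$ of $B$, with $x\in X$ and $y\in Y$, has a color
$\gamma\in L(x)$. If $\gamma\notin L(y)$, then there is a tie $y\gamma$. Its
color $q\in R$ differs from $y$ and $\gamma$, the colors of two spokes adjacent
to it. Then $q,h,\gamma,y,x$ is a path colored $q,\gamma,q,\gamma$. So
$\gamma\in L(y)$ as well.
\end{proof}

This proves one direction. For the other, take a nonrepetitive coloring of $B$
that respects $L$, and give all remaining edges of $H$ their standard colors.
This uses $k$ colors. The table shows what the vertices outside $T$ can see.
\begin{center}
\begin{tabular}{ll}
\hline
vertex & colors\\
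\hline
$y\in Y$ & $y$; colors in $L(y)$; pairs $(y,\gamma)\in F$; $S_1$\\
$\gamma\in\Gamma$ & $\gamma$; pairs $(y,\gamma)\in F$; $S_2$\\
any other $a\in R_j$ & $a$; $S_{j+1}$\\
$x\in X$ & colors in $L(x)$; colors of links\\
a tip & one color in $S_0\cup S_1\cup S_2$; colors of links\\
\hline
\end{tabular}
\end{center}
The coloring is proper. At vertices of $T$ this is immediate. At any other
vertex, edges of the same kind have distinct colors, and edges of different
kinds take their colors from disjoint sets.

\begin{claim}\label{pair}
Let $a\in R$, and let $b$ be the color of an edge at the vertex $a$ other than
its spoke. Then $a$ is the only vertex outside $T$ that sees both colors $a$ and
$b$.
\end{claim}
\begin{proof}
We consider only vertices outside $T$. If the edge belongs to $B$, then
$a\in Y$, and no other vertex sees the color $a$.

If the edge is a tie $y\gamma$, then $a\in\{y,\gamma\}$, and $b=(y,\gamma)$ is
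seen only by $y$, $\gamma$, and the vertex $b$. The vertex $b$ sees neither $y$
nor $\gamma$. The vertex $\gamma$ does not see $y$. The vertex $y$ does not see
$\gamma$, because $\gamma\notin L(y)$.

If the edge is a stem, then $a\in R_j$ and $b\in S_{j+1}$ for some $j$. The
color $b$ is seen only by tips, by the vertex $b$, and by the vertices of $R_j$.
A tip sees just one color of $R$. The vertex $b$ sees no color of $R_j$. A
vertex of $R_j$ sees no color of $R_j$ except its own name.
\end{proof}

Suppose for a contradiction that $H$ has a square path $P$. Since the coloring
is proper, $P$ has at least four edges. Call two edges of $P$ \emph{mates} if
they occupy the same position in its two halves.

\begin{claim}\label{nospoke}
The path $P$ contains no spoke.
\end{claim}
\begin{proof}
We first show that if $P$ contains a spoke $ha$, then $a$ is an end or the
midpoint of $P$. Otherwise the two edges of $P$ at $a$ lie in the same half.
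They have colors $a$ and $b$ for some $b\in R$, and their mates meet at a vertex
$v\ne a$, which lies in $T$ by Claim~\ref{pair}. But $v\ne h$, since the only
edge of color $a$ at $h$ is $ha$ itself. And $v\ne g_i$, since the edges at
$g_i$ with colors in $R$ are pendant, while $P$ has more than two edges.

Now suppose $P$ contains a spoke. If every spoke of $P$ led from $h$ to an end
of $P$, then $P$ would consist of two spokes, or of one spoke and at most two
edges of $T$, and would be too short. So $P$ contains a spoke $ha$ such that $a$
is its midpoint. Orient $P$ so that its first half ends with $h,a$. The second
half then stays outside $T$, and some vertex precedes $h$.

\emph{Case 1}: that vertex is some $b\in R$. By the first paragraph $b$ is an
end of $P$, so $P$ is colored $b,a,b,a$. The vertex following $a$ sees both $a$
and $b$, contrary to Claim~\ref{pair}.

\emph{Case 2}: that vertex is $g_i$. The mate of $g_ih$ must be link $i$. No
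link meets $a$, so $g_ih$ is not the first edge of $P$. Hence $P$ begins at a
leaf of $g_i$ and is colored $q,i,a,q,i,a$ for some $q$. Its second half is thus
a path $a,v,v',v''$ in which $vv'$ is a link and $v'$ sees $a$. If $v$ is a tip,
then it is a tip of $a$, so $v'\in X$ and $a\notin L(v')$. If $v\in X$, then
$a\in Y$ and $v'$ is a tip. In both cases the table shows that $v'$ does not see
$a$.
\end{proof}

By Claim~\ref{nospoke}, $P$ lies either inside $T$ or entirely outside it.
Inside $T$, it must run from a leaf of some $g_i$ through $h$ to a leaf of
another $g_j$, with colors $j,i,j,i$. The pendant edges then require both $j>i$
and $i>j$.

So $P$ lies in $H-V(T)$. There the color of each tie and each link occurs only
once, so $P$ contains no ties or links. A stem in $P$ must therefore be an end
edge of $P$. Its mate has a color in $S_0\cup S_1\cup S_2$, so it too is a stem
and an end edge. But the two end edges of a square path of length at least four
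are not mates. Thus $P$ contains no stem either, and lies in $B$, whose coloring
is nonrepetitive. This contradiction shows that $\pi(H)\le k$ and completes the
proof.
\end{proof}

\begin{rem}
The graph $B$ built in Theorem~\ref{listthm} has no isolated vertices, so every
vertex of $H$ is within distance two of $h$. The coloring of $B$ with no starred
switch is proper and respects $L$, so its standard extension is a proper
$k$-coloring of $H$, and $k$ equals the maximum degree $\Delta(H)$. Hence it is
$\Sigma_2^p$-complete to decide whether $\pi(G)=\Delta(G)$, even for graphs of
radius two. As in \cite{manin}, the number of colors is part of the input.
\end{rem}

\end{document}
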